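\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\area}{area}

\begin{document}

\title{Negative surgeries and contact Anosov flows of either sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly which Goodman surgeries along a closed orbit of the geodesic flow of a closed oriented hyperbolic surface are orbit equivalent to contact Anosov flows. Salmoiraghi proved that a negative surgery gives a positive contact Anosov flow precisely when the geodesic is simple. We show that it gives a negative contact Anosov flow precisely when the geodesic crosses every closed geodesic in both directions, and that in all remaining cases the flow is not $\R$-covered. For any transitive Anosov flow with orientable weak foliations, and any closed orbit meeting every periodic lozenge, we prove that all surgeries but at most one give contact Anosov flows. We also answer a question of Bonatti and Iakovoglou on surgery along sufficiently dense orbits.
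\end{abstract}

\maketitle

\section{Introduction}

Since the constructions of Handel--Thurston \cite{HT} and Goodman \cite{Go}, Dehn surgery has been a principal source of Anosov flows on $3$-manifolds. Let $\phi$ be a transitive Anosov flow on a closed oriented $3$-manifold, let $\gamma$ be a closed orbit, and let $\phi_q$ be the result of $(1,q)$-Goodman surgery along $\gamma$. In this work we ask for which $q$ the flow $\phi_q$ is orbit equivalent to a \emph{contact Anosov flow}, that is, an Anosov Reeb flow. The new manifold inherits an orientation, so a contact Anosov flow on it is \emph{positive} or \emph{negative} according to the sign of its contact structure. All orbit equivalences below preserve the orientations of the manifolds.

The most studied case is the geodesic flow of a hyperbolic surface $S$, oriented so as to be positive. Foulon and Hasselblatt \cite{FH} obtained positive contact Anosov flows for all $q>0$. For $q<0$, Salmoiraghi \cite{Sa} used bi-contact geometry to prove that $\phi_q$ is orbit equivalent to a positive contact Anosov flow if and only if $\gamma$ is simple; see also \cite[Theorem 1]{BI} and \cite[Theorem J]{Ma1}. This does not say what kind of flow one gets from a non-simple geodesic. Our main result gives the complete answer.

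We call an oriented closed geodesic $\gamma$ \emph{two-way filling} if every oriented closed geodesic of $S$ crosses $\gamma$ transversally at least once from left to right and at least once from right to left. A null-homologous filling geodesic is an example.

\begin{maintheorem}\label{thm:1}
Let $\gamma$ be a closed orbit of the geodesic flow of a closed oriented hyperbolic surface, and let $q<0$ be an integer.
\begin{enumerate}
\item If $\gamma$ is simple, $\phi_q$ is orbit equivalent to a positive contact Anosov flow.
\item If $\gamma$ is two-way filling, $\phi_q$ is orbit equivalent to a negative contact Anosov flow.
\item Otherwise $\phi_q$ is not $\R$-covered, and it is not orbit equivalent to any contact Anosov flow.
\end{enumerate}
\end{maintheorem}

Item (1) is the known case. Item (2) shows that the sign cannot be omitted from the theorem of \cite{Sa}. It includes the Legendrian coefficient $q=-1$, which is the most delicate one. Both (2) and (3) occur on hyperbolic manifolds (Example~\ref{ex:filling}).

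By theorems of Barbot \cite{Ba3} and Marty \cite{Ma2}, an Anosov flow is orbit equivalent to a contact one exactly when it is \emph{skewed} $\R$-covered. We use these theorems throughout, so our task is to identify the orbit space of $\phi_q$. Asaoka, Bonatti and Marty \cite{ABM} showed that skewed flows are those having a Birkhoff section whose boundary has constant sign. They deduced that large surgeries along the boundary of a Birkhoff section give skewed flows. For flows without perfect fits relative to a link, Tsang's construction \cite{Ts1} provides sections whose boundary has constant sign away from the link; see Barthelm\'e--Tsang--Zung \cite{BTZ}. In this approach the coefficient has to be large in terms of the chosen section. We show that for a single orbit the passage from one sign to the other leaves room for only one exception. Lozenges are recalled in Section~\ref{sec:anosov}.

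\begin{maintheorem}\label{thm:2}
Let $\gamma$ be a closed orbit of a transitive Anosov flow $\phi$ with orientable weak foliations on a closed oriented $3$-manifold. The following are equivalent.
\begin{enumerate}
\item The orbit $\gamma$ meets every periodic lozenge.
\item There is an integer $q_0$ such that $\phi_q$ is orbit equivalent to a positive contact Anosov flow for every $q>q_0$, and to a negative one for every $q<q_0$.
\end{enumerate}
If these conditions hold and $\phi$ is not skewed, then $q_0=0$.
\end{maintheorem}

Condition (1) is the periodic form of the absence of perfect fits relative to $\gamma$. For a geodesic flow it says that $\gamma$ is two-way filling; compare the appendix of \cite{Ts2}.

Bonatti and Iakovoglou \cite[Question 1.2]{BI} asked whether every nontrivial surgery along a sufficiently dense orbit is skewed, with the sign of the surgery. They proved this for flows obtained from a suspension by surgeries \cite[Theorem 4]{BI}. It is conjectured, but not known, that all transitive Anosov flows with orientable foliations arise in that way (see \cite{BST}). We answer the question without this hypothesis.

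\begin{maintheorem}\label{thm:3}
Let $\phi$ be a transitive Anosov flow on a closed oriented $3$-manifold. There is $\epsilon>0$ with the following property. For every $\epsilon$-dense closed orbit $\gamma$ whose weak leaves are annuli, and every $q\neq0$, the flow $\phi_q$ is skewed and orbit equivalent to a contact Anosov flow, with the sign of $q$.
\end{maintheorem}

In particular the exception in Theorem~\ref{thm:2} is unavoidable: $\phi_{q_0}$ can be any transitive Anosov flow with orientable weak foliations.

Our proofs rely on three existing ideas. These are Barbot's Birkhoff annuli \cite{Ba2}, Fried's pairs of pants \cite{Fr}, and the incompatibility between positive and negative partial sections found by Marty \cite{Ma1,ABM}. The main new ingredient is an area estimate. If item (2) of Theorem~\ref{thm:1} failed, the geodesic flow would have a positive partial section whose boundary has small self-linking number. We express this number through hyperbolic areas and angles. Two complementary polygons of $\gamma$ then account for all of it, and the remaining crossings give a contradiction.

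\section{Anosov flows, lozenges and Goodman surgery}\label{sec:anosov}

Unless stated otherwise, $M$ is a closed connected oriented $3$-manifold and $\phi$ is a transitive Anosov flow on $M$ with orientable weak foliations. We refer to \cite{Ba1,Fe1,BM} and to the preliminary sections of \cite{ABM} for background.

\subsection{The orbit space}
The space $\cP$ of orbits in the universal cover $\widetilde M$ is a plane, and $\widetilde M\to\cP$ is a trivial line bundle. The weak foliations project to two transverse foliations of $\cP$, and a stable leaf meets an unstable leaf at most once. We draw stable leaves horizontally and unstable leaves vertically. We orient them so that the stable, unstable and flow directions, in this order, give the orientation of $M$. Deck transformations preserve these orientations.

Lifts of closed orbits are called \emph{periodic points}. They are dense, they are exactly the points with nontrivial stabilizer, and a leaf contains at most one of them. The stabilizer of a periodic point is infinite cyclic. An element that moves the orbit forward expands its horizontal leaf and contracts its vertical leaf, and both actions are topologically conjugate to linear maps.

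For $a\in\cP$ and signs $\sigma,\tau$, let $Q_{\sigma\tau}(a)$ be the open set of points whose vertical leaf meets the open horizontal half-leaf of $a$ of sign $\sigma$, and whose horizontal leaf meets the open vertical half-leaf of $a$ of sign $\tau$. Note that
\begin{equation}\label{eq:sym}
z\in Q_{++}(a)\iff a\in Q_{--}(z).
\end{equation}

\begin{definition}
A \emph{positive lozenge} with corners $a,b$ is a set $L=Q_{++}(a)=Q_{--}(b)$. A \emph{negative lozenge} is a set $L=Q_{+-}(a)=Q_{-+}(b)$. A lozenge is \emph{periodic} if one of its corners is periodic; the two corners then have the same stabilizer. A closed orbit \emph{meets} $L$ if one of its lifts lies in the open set $L$.
\end{definition}

\begin{theorem}[Barbot \cite{Ba1}, Fenley \cite{Fe1,Fe2}]\label{thm:types}
Exactly one of the following holds.
\begin{enumerate}
\item The flow is orbit equivalent to a suspension, and it has no lozenges.
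\item The flow is positively skewed: $\cP$ is the strip $|x-y|<1$. Every $Q_{++}(a)$ is a lozenge, and there are no negative lozenges.
\item The flow is negatively skewed: $\cP$ is the strip $|x+y|<1$. Every $Q_{+-}(a)$ is a lozenge, and there are no positive lozenges.
\item The flow is not $\R$-covered. Some periodic point is then a corner of both a positive and a negative lozenge \cite[Corollary 4.4]{Fe2}.
\end{enumerate}
\end{theorem}

\begin{theorem}[Barbot \cite{Ba3}, Marty \cite{Ma2}]\label{thm:contact}
An Anosov flow on a closed oriented $3$-manifold, with orientable foliations or not, is positively (negatively) skewed if and only if it is orbit equivalent to a positive (negative) contact Anosov flow.
\end{theorem}

\begin{theorem}[Barbot \cite{Ba2}; see \cite{ABM} for the signs]\label{thm:annulus}
Let $L$ be a periodic lozenge whose corners have stabilizer $\langle g\rangle$. In $\widetilde M/\langle g\rangle$ the two corner orbits bound a compact annulus. Its interior is transverse to the flow and lifts to a strip that projects homeomorphically onto $L$. When the annulus is co-oriented by the flow, both boundary components follow the flow if $L$ is positive, and both oppose it if $L$ is negative.
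\end{theorem}

\subsection{Surgery}
For a closed orbit $\delta$, let $\mu_\delta$ be the boundary of a small transverse disc co-oriented by the flow. Let $\lambda_\delta$ be a push-off of $\delta$ inside its stable leaf. The $(1,q)$-surgery along $\gamma$ keeps the longitude $\lambda_\gamma$ and has new meridian $\mu_\gamma+q\lambda_\gamma$. Reversing the orientation of $M$ exchanges positive and negative lozenges and replaces $q$ with $-q$. Hence every statement below about general flows has a \emph{mirror} statement.

We use Fried's description of the surgery \cite{Fr}. Shannon \cite{Sh} proved that for transitive flows it agrees with Goodman's up to orbit equivalence. In Fried's description, the old and new flows have the same oriented orbits and weak foliations outside $\gamma$, and the same four local quadrants along $\gamma$. We still write $\gamma$ for the new core orbit.

The next lemma follows the method used in \cite{BI} to compare orbit spaces.

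\begin{lemma}\label{lem:persist}
Let $\phi'$ be obtained from $\phi$ by surgeries along a finite union $\Gamma$ of closed orbits. Then $\phi$ has a periodic lozenge of a given sign not met by $\Gamma$ if and only if $\phi'$ has one.
\end{lemma}

\begin{proof}
Surgeries can be undone, so one implication is enough. Let $\cP^\circ$ be the orbit space of the universal cover of $M\setminus\Gamma$. It is the universal cover both of $\cP$ and of the orbit space $\cP'$ of $\phi'$, each punctured at the lifts of $\Gamma$. Suppose that $\Gamma$ misses the periodic lozenge $L=Q_{++}(a)=Q_{--}(b)$; the negative case is identical. Lift $L$ to $L^\circ\subset\cP^\circ$, and let $L'$ be the image of $L^\circ$ in $\cP'$.

Let $U\subset M\setminus\Gamma$ be the open $(++)$ quadrant of a thin tubular neighborhood of the closed orbit of $a$. The lift of $U$ along $a$ projects into $L$. Its projection is invariant under the stabilizer of $a$, so it meets every horizontal and vertical leaf of $L$. Let $U^\circ\subset L^\circ$ be the corresponding subset.

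The set $U$ is also a thin $(++)$ quadrant along a closed orbit of $\phi'$. Therefore, for some periodic point $a'\in\cP'$, the image of $U^\circ$ lies in $Q_{++}(a')$ and meets every leaf that meets $Q_{++}(a')$. It follows that $L'$ and $Q_{++}(a')$ are met by the same leaves. Since $L^\circ$ is a product, any horizontal and any vertical leaf among these intersect in $L'$. Two leaves intersect at most once, so $L'=Q_{++}(a')$. The same argument at $b$ gives $L'=Q_{--}(b')$. By construction $L'$ contains no lift of $\Gamma$.
\end{proof}

\section{Transverse classes and their behaviour under surgery}\label{sec:classes}

We only need the homological information carried by a partial section, so we work with cohomology classes. Let $\Delta$ be a finite union of closed orbits, which we enlarge whenever convenient, and let $u\in H^1(M\setminus\Delta;\R)$. For every closed orbit $\delta$ define the \emph{multiplicity} and the \emph{linking number}
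\[
m_u(\delta)=u(\mu_\delta),\qquad \ell_u(\delta)=u(\lambda_\delta).
\]
We extend $\ell_u$ linearly to multiples of closed orbits. If $u$ is given by intersection with a $2$-chain $Z$ bounded by closed orbits, then $\partial Z=\sum m_u(\delta)\,\delta$.

\begin{definition}
The class $u$ is \emph{transverse} if $\ell_u(\delta)\ge0$ for all closed orbits $\delta$. A transverse class is \emph{positive} if $m_u\ge0$ and \emph{negative} if $m_u\le0$.
\end{definition}

A transverse class for $\phi$ is also one for $\phi_q$. The only number that changes is the multiplicity along $\gamma$, which becomes
\begin{equation}\label{eq:surgery}
m^q_u(\gamma)=m_u(\gamma)+q\,\ell_u(\gamma).
\end{equation}

The following is a cohomological form of the mutual exclusion of partial sections in \cite{ABM}.

\begin{lemma}\label{lem:recip}
If $u$ is positive and $v$ is negative, then $m_u(\delta)\ell_v(\delta)=m_v(\delta)\ell_u(\delta)=0$ for every $\delta$.
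\end{lemma}

\begin{proof}
The class $u\smile v$ vanishes on the oriented boundary of the exterior of $\Delta$. This reads
\[
\sum_\delta\big(m_u(\delta)\ell_v(\delta)-m_v(\delta)\ell_u(\delta)\big)=0.
\]
All the numbers $m_u(\delta)\ell_v(\delta)$ and $-m_v(\delta)\ell_u(\delta)$ are nonnegative.
\end{proof}

\begin{lemma}\label{lem:classes}
\begin{enumerate}
\item A periodic lozenge $L$ determines a transverse class $u_L$ of the same sign. Its multiplicity is nonzero exactly on the closed orbits of the corners, and $\ell_{u_L}(\delta)>0$ if and only if $\delta$ meets $L$.
\item A suspension has a \emph{fiber class}, with $m=0$ and $\ell>0$ on all closed orbits. It is both positive and negative.
\item If $\phi$ is a suspension or is positively skewed, then for every closed orbit $\delta$ there is a positive class $u$ with $\ell_u(\delta)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u_L$ be intersection with the image in $M$ of the annulus of Theorem~\ref{thm:annulus}. We compute $u_L(\lambda_\delta)$ in $\widetilde M/\langle g\rangle$, taking $\lambda_\delta$ very close to $\delta$. A lift of $\delta$ that is a corner contributes nothing, because the interior of the annulus misses the stable leaves of the corners. Any other lift contributes $1$ if it lies in $L$, and $0$ otherwise. This proves (1). For (2), take intersection with the fiber. By \eqref{eq:sym} and the density of periodic points, every point of a positively skewed plane lies in a positive periodic lozenge. Hence (3) follows from (1) and (2).
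\end{proof}

\begin{lemma}\label{lem:simple}
A flow that is not $\R$-covered has a positive periodic lozenge met by neither of its corner orbits.
\end{lemma}

\begin{proof}
Let $a$ be a periodic corner of a positive lozenge $L$ and of a negative lozenge $L'$. Lemma~\ref{lem:recip}, applied to $u_L$ and $u_{L'}$, shows that no translate of $a$ lies in $L$. Let $b$ be the other corner of $L$. If $hb\in L$ for a deck transformation $h$, then $a\in hL$ by \eqref{eq:sym}. Thus $h^{-1}a\in L$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:criterion}
Let $\Gamma$ be a nonempty finite union of closed orbits that meets every periodic lozenge. If there is a negative class $v$ with $m_v<0$ on each orbit of $\Gamma$, then the flow is negatively skewed.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:recip}, every positive class has linking number zero along $\Gamma$. By Lemma~\ref{lem:classes}, the flow is not a suspension and has no positive periodic lozenge. Only case (3) of Theorem~\ref{thm:types} remains.
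\end{proof}

\section{Linking numbers in the geodesic flow of a hyperbolic surface}\label{sec:geodesic}

Let $S$ be a closed oriented hyperbolic surface with area form $dA$. We orient its unit tangent bundle $UTS$ by the Liouville contact form, so that the geodesic flow is positively skewed. Closed orbits are identified with primitive oriented closed geodesics. Near a closed orbit, let $y$ be the distance to the left of the geodesic and $\theta$ the counterclockwise angle from its direction. A transverse disc co-oriented by the flow then has orientation $d\theta\wedge dy$. The longitude is represented by the tangent vectors of a nearby equidistant curve, since this push-off direction is nowhere tangent to the weak stable leaf.

The orbit space is the universal cover of the space of oriented lines of $\HH$. The two lozenges with a given corner consist of the lines crossing it from right to left and from left to right, respectively. Thus \emph{$\gamma$ is two-way filling if and only if it meets every periodic lozenge}.

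\subsection{A formula in terms of areas and angles}
Fix a positive class $u$, and write $m=m_u$ and $\ell=\ell_u$. Let $\cE$ be the locally finite set of oriented lines of $\HH$ that cover orbits of nonzero multiplicity. Each $\eta\in\cE$ carries the weight $m(\eta)>0$ of its orbit. Let $h_\eta$ be equal to $1$ on the left of $\eta$, to $\frac12$ on $\eta$, and to $0$ on its right.

For $x\in S$ off these geodesics, let $w(x)$ be minus the value of $u$ on the counterclockwise fiber over $x$. The meridian of an orbit is the difference between a fiber on its right and a fiber on its left. Hence, after lifting to $\HH$,
\begin{equation}\label{eq:w}
w(z)=w(x)+\sum_{\eta\in\cE}m(\eta)\big(h_\eta(z)-h_\eta(x)\big).
\end{equation}
We use this formula to define $w$ at all points.

Let $\sigma$ be an oriented geodesic segment. If $\eta$ crosses $\sigma$ transversally, let $\theta\in(0,\pi)$ be the angle between their directions. Set $\kappa_\eta(\sigma)=\pi-\theta$ if the crossing is interior to $\sigma$, and half of this if it is at an endpoint. In all other cases set $\kappa_\eta(\sigma)=0$. The quantity $\kappa=\sum m(\eta)\kappa_\eta$ is nonnegative and additive under subdivision. It is therefore defined on oriented piecewise geodesic curves of $S$.

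Related computations of linking numbers in unit tangent bundles appear in \cite{De,DR}. We need the following version, in which chains are compared as currents.

\begin{proposition}\label{prop:link}
Let $\delta_j$ be oriented closed geodesics and let $C$ be a real $2$-chain in $S$ with $\partial C=\sum a_j\delta_j$. Then
\begin{equation}\label{eq:link}
2\pi\sum_j a_j\,\ell(\delta_j)=\int_C w\,dA+\sum_j a_j\,\kappa(\delta_j).
\end{equation}
In particular
\begin{equation}\label{eq:self}
2\pi\sum_\delta m(\delta)\ell(\delta)=\int_S w^2\,dA+\sum_\delta m(\delta)\kappa(\delta).
\end{equation}
\end{proposition}

\begin{proof}
Let $\omega$ be the connection form on $UTS$. It is the angle form on each fiber, it measures geodesic curvature on tangent lifts of curves, and $d\omega$ is the pullback of $dA$. Let $T_\delta$ be the immersed torus of unit vectors based along $\delta$. On $T_\delta$ we have $\omega=d\theta$, and we take $\theta\in(0,2\pi)$ away from the orbit $\delta$. We claim that a $2$-chain $Z$ of $UTS$ in general position, with boundary $c$, satisfies
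\begin{equation}\label{eq:stokes}
2\pi u(c)=\int_Z w\,dA-\int_c w\,\omega+\sum_\delta m(\delta)\sum_{p\in c\cap T_\delta}\varepsilon_p\big(\pi-\theta(p)\big).
\end{equation}
Here $\varepsilon_p=1$ if $c$ crosses from right to left at $p$, and $\varepsilon_p=-1$ otherwise.

Both sides are additive in $Z$, so we may assume that $Z$ lifts to $UT\HH$. There $w$ is a constant plus a finite sum $\sum m(\eta)h_\eta$. Moreover $u(c)=\sum m(\eta)n_\eta$, where $n_\eta$ is the intersection number of $Z$ with the orbit $\eta$. The constant contributes zero, by Stokes' theorem. For a single line, Stokes' theorem on the part of $Z$ to the left of $\eta$ gives
\[
\int_Z h_\eta\,dA-\int_c h_\eta\,\omega=\int_{Z\cap T_\eta}d\theta=\sum_p\varepsilon_p\,\theta(p)+2\pi n_\eta .
\]
The last term counts the passages of $Z\cap T_\eta$ through $\theta=0$; its sign is read off from a small rectangle in the $(\theta,y)$-plane. Since $\sum_p\varepsilon_p=0$, we obtain \eqref{eq:stokes}.

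Apply \eqref{eq:stokes} to a unit vector field on $S$ with one singular point, viewed as a chain bounded by a multiple of a fiber. This gives $\int_S w\,dA=0$.

Now let $c=\sum a_j\lambda_{\delta_j}$, represented by tangent lifts of equidistant curves. It bounds a real chain $Z$, because $H_1(UTS;\R)\to H_1(S;\R)$ is an isomorphism. The projection of $Z$ differs from $C$ by thin annuli and by a $2$-cycle, and the $2$-cycle does not contribute to the integral of $w\,dA$. Let the equidistant curves converge to the geodesics. The three terms on the right of \eqref{eq:stokes} converge to $\int_Cw\,dA$, to $0$, and to $\sum a_j\kappa(\delta_j)$. This proves \eqref{eq:link}.

By \eqref{eq:w}, the function $w$ is itself a $2$-chain with boundary $\sum m(\delta)\delta$. Taking $C=w$ gives \eqref{eq:self}.
\end{proof}

\subsection{Polygons and loops}
Let $D\subset\HH$ be a compact convex polygon with counterclockwise boundary, vertices $v_i$ and exterior angles $\theta_i$. Put
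\[
E(D)=\int_Dw\,dA-\sum_i\theta_i\,w(v_i)+\kappa(\partial D).
\]

\begin{lemma}\label{lem:polygon}
Let $x$ be an interior point of $D$ lying on no line of $\cE$. Among the lines of $\cE$ that have $x$ on their left, let $W_1$ be the total weight of those meeting $D$ only in its boundary, and $W_2$ the total weight of those meeting its interior. Then
\[
E(D)=-2\pi w(x)+\pi W_1+2\pi W_2 .
\]
\end{lemma}

\begin{proof}
Set $e_\eta=\int_Dh_\eta\,dA-\sum\theta_ih_\eta(v_i)+\kappa_\eta(\partial D)$. The Gauss--Bonnet formula $\area(D)-\sum\theta_i=-2\pi$ and \eqref{eq:w} give
\[
E(D)=-2\pi w(x)+\sum_{\eta\cap D\neq\emptyset}m(\eta)\big(e_\eta+2\pi h_\eta(x)\big).
\]

Suppose that $\eta$ meets the interior of $D$, and let $D'$ be the part of $D$ on its left. Each point of $\eta\cap\partial D$ contributes $\pi-\theta'$ to $e_\eta$, where $\theta'$ is the exterior angle of $D'$ there. This is clear in the interior of a side. At a vertex $v_i$ the contribution is
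\[
-\tfrac12\theta_i+\tfrac12(\pi-\theta')+\tfrac12(\pi-\theta'+\theta_i)=\pi-\theta' .
\]
Gauss--Bonnet for $D'$ now gives $e_\eta=0$.

Suppose that $\eta$ meets $D$ only in a vertex or a side, and let $\Theta$ be the sum of the exterior angles at the one or two vertices on $\eta$. If $D$ is on the left of $\eta$, then $\kappa_\eta(\partial D)=\pi-\Theta/2$, so $e_\eta=-2\pi+\Theta/2+\pi-\Theta/2=-\pi$. If $D$ is on the right, then $\kappa_\eta(\partial D)=\Theta/2$, so $e_\eta=0$. Substituting these values proves the lemma.
\end{proof}

Let $J$ be a subarc of a closed orbit $\gamma$ that begins and ends at a self-crossing $v\in S$, on two different branches. As a closed curve, $J$ turns at $v$ by a signed angle $\theta$ with $0<|\theta|<\pi$. Since $J$ is a geodesic loop, it is freely homotopic to a closed geodesic $\alpha$. It lifts to a broken line with vertices $v_j=g^jv_0$, where the axis of $g$ covers $\alpha$. Let $p_j$ be the orthogonal projection of $v_j$ to the axis. The oriented quadrilateral $p_0v_0v_1p_1$ projects to a chain $A_J$ in $S$ with $\partial A_J=J-\alpha$. Put
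\[
X(J)=\int_{A_J}w\,dA-\theta\,w(v)+\kappa(J)-\kappa(\alpha).
\]

\begin{lemma}\label{lem:loop}
We have $X(J)\ge\pi\,m(\gamma)$.
\end{lemma}

\begin{proof}
Reversing the orientation of $S$ changes the signs of $w$, $dA$ and $\theta$, and it preserves $m$ and $\kappa$. We may therefore assume $\theta>0$. The points $v_j$ lie on an equidistant curve of the axis. Hence the broken line is convex with the axis on its left, and $D_n=p_0v_0v_1\cdots v_np_n$ is a convex polygon.

Let $I$ be the total weight of the lines of $\cE$ that cross the axis transversally in one period. Since $w$ is $g$-invariant, those crossing in each direction have weight $I/2$. The reverse $\bar\alpha$ of $\alpha$ satisfies $\kappa(\bar\alpha)=\pi I-\kappa(\alpha)$. Therefore
\[
E(D_n)=n\big(X(J)+\pi I\big)+O(1)\qquad\text{as }n\to\infty .
\]
Apply Lemma~\ref{lem:polygon} with a fixed $x\in D_1$. The lines through the sides $v_jv_{j+1}$ give $W_1\ge n\,m(\gamma)$. The lines that cross the side $p_0p_n$ and have $p_0$ on their left have total weight $nI/2+O(1)$. They all have $x$ on their left, except for some of the finitely many that meet the segment $p_0x$. Thus $W_2\ge nI/2-O(1)$. Divide by $n$ and let $n\to\infty$.
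\end{proof}

The next inequality is a quantitative version of the obstruction that \cite{Ma1,Sa} derive from a self-crossing.

\begin{corollary}\label{cor:pants}
If $\gamma$ is not simple, there is a closed geodesic $\alpha$ such that every positive class $u$ satisfies
\[
\ell_u(\gamma)\ge m_u(\gamma)+\ell_u(\alpha).
\]
\end{corollary}

\begin{proof}
A self-crossing divides $\gamma$ into two loops $J$ and $J'$ with opposite turning angles. Let $\alpha$ and $\alpha'$ be the corresponding geodesics. Formula \eqref{eq:link} for $C=A_J+A_{J'}$ gives
\[
2\pi\big(\ell(\gamma)-\ell(\alpha)-\ell(\alpha')\big)=X(J)+X(J')\ge2\pi m(\gamma),
\]
and $\ell(\alpha')\ge0$.
\end{proof}

\section{Negative surgery along non-simple closed geodesics}

We first find two special polygons in the complement of a two-way filling geodesic. We then estimate their contribution to \eqref{eq:self}.

\subsection{Left and right faces}
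A \emph{face} of $\gamma$ is the closure of a component of the complement of the lifts of $\gamma$ in $\HH$. It is a \emph{left face} if it lies on the left of each of its sides, oriented as $\gamma$. \emph{Right faces} are defined in the same way. These are the sinks and sources of the oriented dual graph; such graphs are used to study Birkhoff sections in \cite{CD}.

\begin{lemma}\label{lem:faces}
If $\gamma$ is two-way filling, every face is a compact convex polygon with trivial stabilizer. There is at least one left face and at least one right face.
\end{lemma}

\begin{proof}
Every essential closed curve transverse to $\gamma$ crosses $\gamma$ in both directions. Indeed, its geodesic representative does, and the lifts of the two curves have the same endpoints at infinity. A null-homotopic curve that crosses $\gamma$ at all also does so in both directions, because it lifts to a closed curve.

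In particular no essential curve avoids $\gamma$, so faces have trivial stabilizer. Each face is then a convex set with finitely many sides, all compact, and so it is a compact polygon.

Walk from face to face, always crossing $\gamma$ from right to left. There are finitely many faces up to deck transformations. If the walk never stopped, it would give a closed curve in $S$ crossing $\gamma$ in exactly one direction. Hence it stops, and it stops at a left face. Walking from left to right we find a right face.
\end{proof}

\begin{lemma}\label{lem:height}
Let $\gamma$ be two-way filling and let $u$ be a positive class with $\ell(\gamma)\le m(\gamma)$. Then $w\ge m(\gamma)$ almost everywhere on a left face, and $w\le-m(\gamma)$ almost everywhere on a right face.
\end{lemma}

\begin{proof}
By reversing the orientation of $S$, it is enough to consider a left face $F$. Let $\sigma_1,\dots,\sigma_k$ be its sides in cyclic order, and let $\theta_i$ be the exterior angle at the vertex $v_i$ between $\sigma_i$ and $\sigma_{i+1}$. In the circle parametrizing $\gamma$, the side $\sigma_i$ is an arc $[t_i,s_i]$ with no self-crossing in its interior. The $t_i$ are distinct, since a deck transformation carrying one side to another would preserve $F$.

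Let $J_i$ be the arc of $\gamma$ going forward from $s_i$ to $t_{i+1}$. It is a loop at $v_i$ with turning angle $-\theta_i$. Let $\alpha_i$ be its geodesic representative. Since $t_{i+1}\notin[t_i,s_i]$, the path $\sigma_iJ_i$ is strictly shorter than $\gamma$. Hence the closed path $\sigma_1J_1\cdots\sigma_kJ_k$ runs $r$ times around $\gamma$, with $r\le k-1$.

The chain $F+\sum A_{J_i}$ has boundary $r\gamma-\sum\alpha_i$. The terms $\theta_iw(v_i)$ appear with opposite signs in $E(F)$ and in $X(J_i)$, so \eqref{eq:link} becomes
\[
2\pi\Big(r\,\ell(\gamma)-\sum_i\ell(\alpha_i)\Big)=E(F)+\sum_iX(J_i).
\]
The left side is at most $2\pi(k-1)m(\gamma)$. By Lemmas~\ref{lem:polygon} and~\ref{lem:loop}, for almost every $x\in F$ the right side is at least $-2\pi w(x)+\pi k\,m(\gamma)+\pi k\,m(\gamma)$. Therefore $w(x)\ge m(\gamma)$.
\end{proof}

\begin{proposition}\label{prop:area}
Let $\gamma$ be two-way filling and let $u$ be a positive class with $0<\ell(\gamma)\le m(\gamma)$. If $m(\delta)>0$ for some orbit $\delta\ne\gamma$, then
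\[
\sum_{\delta\neq\gamma}m(\delta)\ell(\delta)>0 .
\]
\end{proposition}

\begin{proof}
Choose a left face $F$ with $k$ sides and a right face $F'$ with $k'$ sides. Their interiors embed disjointly in $S$. By Lemma~\ref{lem:height},
\[
\int_Sw^2\,dA\ge m(\gamma)^2\big(\area F+\area F'\big).
\]

Each vertex of $F$ or $F'$ determines an ordered pair of parameters of $\gamma$: the end of the incoming side and the start of the outgoing side. Different vertices of one face give different pairs, as in the previous proof. The pairs of $F$ turn left and those of $F'$ turn right, so all $k+k'$ pairs are distinct. Each pair contributes $m(\gamma)(\pi-\theta)$ to $\kappa(\gamma)$, and $\pi-\theta$ is the interior angle of the face at that vertex.

For a hyperbolic $k$-gon, the area and the interior angles add up to $(k-2)\pi$. Thus
\[
\int_Sw^2\,dA+m(\gamma)\kappa(\gamma)\ \ge\ (k+k'-4)\pi\,m(\gamma)^2\ \ge\ 2\pi\,m(\gamma)^2\ \ge\ 2\pi\,m(\gamma)\ell(\gamma).
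\]
Combining this with \eqref{eq:self} gives
\[
2\pi\sum_{\delta\ne\gamma}m(\delta)\ell(\delta)\ge\sum_{\delta\ne\gamma}m(\delta)\kappa(\delta).
\]
Every closed geodesic $\delta$ crosses $\gamma$, and $m(\gamma)>0$. Hence $\kappa(\delta)>0$, and the right side is positive.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
By Theorem~\ref{thm:contact}, it suffices to decide which case of Theorem~\ref{thm:types} holds for $\phi_q$.

We include the known case of a simple $\gamma$ for completeness. A lozenge with a corner on $\gamma$ is then not met by $\gamma$. Its class $u$ has $m_u(\gamma)>0$ and $\ell_u(\gamma)=0$, so it remains positive for $\phi_q$, with the same multiplicities. By Lemma~\ref{lem:recip}, every negative class of $\phi_q$ has linking number zero along $\gamma$. Hence $\phi_q$ is not a suspension, and $\gamma$ would miss any negative periodic lozenge of $\phi_q$. By Lemma~\ref{lem:persist} there is no such lozenge. Thus $\phi_q$ is positively skewed.

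From now on $\gamma$ is not simple. Let $u$ be any positive class of $\phi_q$. By \eqref{eq:surgery}, its multiplicity for the geodesic flow is
\begin{equation}\label{eq:back}
m_u(\gamma)=m_u^q(\gamma)+|q|\,\ell_u(\gamma)\ge\ell_u(\gamma).
\end{equation}
So $u$ is positive for the geodesic flow, and Corollary~\ref{cor:pants} gives $\ell_u(\alpha)=0$ for a closed geodesic $\alpha$ independent of $u$. By Lemma~\ref{lem:classes}(3), $\phi_q$ is neither a suspension nor positively skewed.

If $\gamma$ is not two-way filling, it misses a positive periodic lozenge of the geodesic flow. By Lemma~\ref{lem:persist}, $\phi_q$ has a positive lozenge, so it is not negatively skewed. This proves (3).

Finally let $\gamma$ be two-way filling; it crosses itself, so it is not simple. Suppose that $\phi_q$ is not $\R$-covered. Let $L$ be the positive lozenge of $\phi_q$ given by Lemma~\ref{lem:simple}, and let $u=u_L$. By Lemma~\ref{lem:persist}, $\gamma$ meets $L$. Hence $\ell_u(\gamma)>0$, and $\gamma$ is not a corner orbit of $L$. By \eqref{eq:back}, Proposition~\ref{prop:area} applies to $u$. But the only orbits other than $\gamma$ with nonzero multiplicity are the corner orbits, and their linking numbers vanish. This contradiction shows that $\phi_q$ is negatively skewed, which proves (2).
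\end{proof}

When the coefficient $-1$ is excluded, the area estimate is not needed, and several geodesics can be treated at once.

\begin{theorem}
Let $\Gamma$ be a nonempty finite union of orbits $\gamma_i$ given by non-simple closed geodesics. Let $\phi'$ be obtained by $(1,q_i)$-surgeries along them, with all $q_i\le-2$. If every closed geodesic crosses $\Gamma$ in both directions, then $\phi'$ is orbit equivalent to a negative contact Anosov flow. Otherwise $\phi'$ is not $\R$-covered.
\end{theorem}

\begin{proof}
A positive class $u$ of $\phi'$ is positive for the geodesic flow, with $m_u(\gamma_i)\ge2\ell_u(\gamma_i)$. Corollary~\ref{cor:pants} forces $\ell_u(\gamma_i)=0$ for all $i$. By Lemma~\ref{lem:classes}, $\phi'$ is neither a suspension nor positively skewed, and $\Gamma$ misses all its positive periodic lozenges. By Lemma~\ref{lem:persist}, such a lozenge exists exactly when some closed geodesic fails to cross $\Gamma$ in both directions. Apply Theorems~\ref{thm:types} and~\ref{thm:contact}.
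\end{proof}

\begin{example}\label{ex:filling}
A filling geodesic need not be two-way filling. Let $\delta$ be a nonseparating simple closed geodesic, let $c$ fill $S\setminus\delta$, and let $e$ cross $\delta$ exactly once. Base $c$ and $e$ at a common point. The geodesic currents $\frac1n\,c^ne^n$ converge to the filling current $c+e$, and filling is an open condition \cite{Bo}. So for large $n$ the geodesic of $c^ne^n$ fills $S$, although it crosses $\delta$ in one direction only.

The complement in $UTS$ of the orbit of a filling geodesic is hyperbolic \cite{FH}. By Thurston's Dehn filling theorem, all but finitely many surgeries on it give hyperbolic manifolds. Thus these examples realize case (3) of Theorem~\ref{thm:1} on hyperbolic manifolds, and null-homologous filling geodesics do the same for case (2).
\end{example}

\section{Surgery on arbitrary transitive Anosov flows}

We return to the setting of Section~\ref{sec:anosov}. In place of Corollary~\ref{cor:pants} we use Fried's pair of pants \cite{Fr}. We give the construction because we need a bound on its linking number.

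\subsection{Fried's pair of pants}
A \emph{box} is a closed rectangle of $\cP$ on which the two foliations form a product.

\begin{lemma}\label{lem:fried}
Let $x,y$ be lifts of $\gamma$ in a box $B$, with $y\in Q_{++}(x)$, and let $R$ be the box with opposite corners $x$ and $y$. Let $f_1,f_2$ be deck transformations that send $x$ to $y$ and have fixed points $p_1,p_2\in B$. Assume that $f_1$ moves the orbit $p_1$ forward and $f_2$ moves $p_2$ backward. Write $f_2^{-1}f_1=g^r$, where $g$ generates the stabilizer of $x$ and $r\ge0$. Then there is a transverse class $v$ such that
\[
m_v(\gamma)\le r,\qquad m_v(\delta)\le0\ \text{ for }\delta\neq\gamma,\qquad \ell_v(\gamma)\ge1+n,
\]
where $n$ is the number of lifts of $\gamma$ in the interior of $R$.
\end{lemma}

\begin{proof}
The periodic point $x$ differs from $p_1$, so it is not on a leaf of $p_1$. The map $f_1$ preserves the quadrants of $p_1$, expands horizontally and contracts vertically. Since $y=f_1x$ is above and to the right of $x$, both points lie in $Q_{+-}(p_1)$. Likewise both lie in $Q_{-+}(p_2)$.

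Choose product coordinates on the relevant quadrant of $p_i$ in which $f_i$ is linear, and let $\sigma_i$ be the straight segment from $p_i$ to $x$. The arcs $\sigma_i$ and $f_i\sigma_i$ meet only at $p_i$, and each meets every leaf at most once. The arcs $\sigma_1$, $f_1\sigma_1$, $\sigma_2$, $f_2\sigma_2$ lie respectively to the left of, above, below and to the right of $R$. They bound a disc $D\supset R$ with
\[
\partial D=\sigma_1-\sigma_2+f_2\sigma_2-f_1\sigma_1 .
\]

Let $s$ be a continuous section of $\widetilde M\to\cP$. The arcs $f_is(\sigma_i)$ and $s(f_i\sigma_i)$ lie over the same arc of $\cP$, so they are joined by a band of orbit segments. Let $Z$ be the image in $M$ of $s(D)$ and of these two bands, oriented so that the sides of $s(D)$ cancel. Its boundary is the image of the three orbit segments
\[
[\,f_1s(p_1),\,s(p_1)\,],\qquad[\,s(p_2),\,f_2s(p_2)\,],\qquad[\,f_2s(x),\,f_1s(x)\,].
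\]
The first two run backward around closed orbits, and the third covers $\gamma$ with degree $\pm r$. So the class $v$ given by intersection with $Z$ has the stated multiplicities.

Let $\delta$ be any closed orbit. Let $n_\delta$ be the number of its lifts $z$ such that $D$ contains all points of $Q_{++}(z)$ near $z$. We have $n_\gamma\ge1+n$, so it remains to prove $\ell_v(\delta)\ge n_\delta$.

Take a thin tubular neighborhood $N$ of $\delta$. On the stable and unstable sides of its $(++)$ quadrant choose points $z_s,z_u\notin\delta$ outside the support of $Z$. This is possible because each leaf of $\cP$ meets $\partial D$ in a finite set, and each orbit meets the image of $s(D)$ at a discrete set of times. Choose small balls around $z_s$ and $z_u$ that miss $Z$ and $\delta$, and fix a path from $z_u$ to $z_s$ in the quadrant.

For all large $j$ there is an open family of orbit segments that go from the first ball to the second inside the quadrant, and that close up through the fixed path to a loop homologous to $j\lambda_\delta$ in $N\setminus\delta$. By Baire's theorem we may choose one whose orbit has no lift on $\partial D$. This segment misses the bands, and it crosses the image of $s(D)$ only positively. For any fixed neighborhood of $\delta$, all but a bounded number of its turns lie in that neighborhood. It therefore has at least $jn_\delta-O(1)$ crossings. The closing path contributes a constant. Hence $j\,\ell_v(\delta)\ge jn_\delta-O(1)$, and we let $j\to\infty$.
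\end{proof}

\subsection{At most one exceptional coefficient}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
If $\gamma$ misses a periodic lozenge, then by Lemma~\ref{lem:persist} every $\phi_q$ has a lozenge of the same sign. Hence (2) fails.

Assume (1). By Lemma~\ref{lem:persist} it holds for every $\phi_q$. We first show:
\begin{equation}\label{eq:step}
\text{if $\phi_p$ is not positively skewed, then $\phi_q$ is negatively skewed for all $q<p$.}
\end{equation}
Such a $\phi_p$ is a suspension or has a negative periodic lozenge. In both cases it has a negative class $v$ with $\ell_v(\gamma)>0$. By \eqref{eq:surgery}, $v$ is negative for $\phi_q$, with strictly negative multiplicity along $\gamma$. Lemma~\ref{lem:criterion} gives \eqref{eq:step}.

Next we show that some $\phi_q$ is negatively skewed. By \eqref{eq:step} we may assume that $\phi$ is positively skewed. Let $x$ be a lift of $\gamma$, and let $g$ be the generator of its stabilizer that moves it forward. The periodic lozenge $Q_{++}(x)$ contains a lift $y=hx$ of $\gamma$. Choose a box $B$ containing $x$ and $y$ in its interior. Let $V$ and $H$ be the intervals of vertical and horizontal leaves that meet $B$.

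As $j\to\infty$, the interval $hg^jH$ shrinks to the horizontal leaf of $y$, and $(hg^j)^{-1}V$ shrinks to the vertical leaf of $x$. For large $j$, the element $f_1=hg^j$ therefore preserves a leaf of $H$ and a leaf of $V$. It fixes their intersection point in $B$, and it moves that orbit forward because it contracts $H$. In the same way $f_2=hg^{-j}$ fixes a point of $B$ and moves that orbit backward. Let $v$ and $r$ be given by Lemma~\ref{lem:fried}. For $q<-r$ we have $m^q_v(\gamma)<0$, so $\phi_q$ is negatively skewed by Lemma~\ref{lem:criterion}.

By the mirror argument, some $\phi_q$ is positively skewed. Together with \eqref{eq:step}, this shows that the set of $q$ for which $\phi_q$ is not positively skewed is nonempty and bounded above. Let $q_0$ be its maximum. Then (2) follows from \eqref{eq:step} and Theorem~\ref{thm:contact}. If $\phi=\phi_0$ is not skewed, (2) forces $q_0=0$.
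\end{proof}

\subsection{Dense orbits}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
By mirror symmetry it suffices to find $\epsilon$ for $q<0$. If the weak foliations are not orientable, we pass to the double cover that orients them, where the flow is still transitive. Since the leaves of $\gamma$ are annuli, $\gamma$ lifts to two orbits exchanged by the covering involution. The flow $\phi_q$ is then covered by the $(1,q)$-surgery along both lifts, and the two flows have the same oriented orbit space. In either case we are reduced to a flow with orientable foliations and an $\epsilon$-dense union $\Gamma$ of one or two orbits.

Fix a small transverse rectangle $\Sigma$, lifted as $s(B)$ for a box $B$ and a section $s$. The Anosov closing lemma gives a smaller box $B'\subset B$ and $T_0>0$ with the following property. If $z,z'\in B'$ and $\widetilde\phi^{\,T}s(z)=f\,s(z')$, with $T\ge T_0$ and $f$ a deck transformation, then $f$ fixes a point of $B$ and moves that orbit forward. Choose nine small open sets in $B'$, each entirely above and to the right of the previous one. For $\epsilon$ small, depending only on these choices, the following hold.
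\begin{enumerate}
\item Each of the nine sets contains a lift of $\Gamma$.
\item The period $P$ of $\gamma$ is at least $T_0$, because only finitely many closed orbits are shorter.
\item $\Gamma$ meets every lozenge. Indeed, by the local product structure, the preimage in $\widetilde M$ of every set $Q_{\sigma\tau}(a)$ contains a ball of uniform radius.
\end{enumerate}

Five of the nine lifts belong to the same orbit $\gamma_1$ of $\Gamma$. Let $x$ be the first of the five and $y$ the last. Let $T\in(0,P)$ be the time the flow takes from the image of $s(x)$ in $\Sigma$ to that of $s(y)$. Define deck transformations $f_1,f_2$ by
\[
\widetilde\phi^{\,2P-T}s(y)=f_1\,s(x),\qquad \widetilde\phi^{\,P+T}s(x)=f_2^{-1}s(y).
\]
Both times exceed $T_0$, so $f_1$ and $f_2$ satisfy the hypotheses of Lemma~\ref{lem:fried}. Since $f_2^{-1}f_1s(x)=\widetilde\phi^{\,3P}s(x)$, we have $r=3$. We also have $n\ge3$. We obtain a transverse class with $m(\gamma_1)\le3$ and $\ell(\gamma_1)\ge4$, and with $m\le0$ on all other orbits. If $\Gamma$ has two components, add to this class its image under the involution.

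The resulting class $v$ has $m_v\le3$ and $\ell_v\ge4$ on each orbit of $\Gamma$, and $m_v\le0$ elsewhere. After surgery with $q\le-1$, its multiplicities along $\Gamma$ are at most $3+4q<0$. By (3) and Lemma~\ref{lem:persist}, $\Gamma$ meets every periodic lozenge of the new flow. Lemma~\ref{lem:criterion} shows that this flow is negatively skewed, and Theorem~\ref{thm:contact} completes the proof.
\end{proof}

\end{document}
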